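# Logistic regression with measurement error of unknown distribution: identification and root-n estimation without side information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corrections for covariate measurement error in logistic regression rely on an error distribution that is known, parametric, or estimable from additional data. This paper shows that the slope can be estimated from the main sample alone, with the covariate and error distributions both unspecified. The method uses the complex zeros of the Laplace transform of the covariates. The zeros among cases are those among controls shifted by the slope, and measurement error does not move them. The results cover every non-degenerate sub-Gaussian scalar covariate and every non-degenerate bounded vector covariate, for almost all coefficient values. For an arbitrary error distribution the slope is estimated at the rate $n^{-1/2}\exp(C\log n/\log\log n)$, and only the constant $C$ can be improved. If the error has all exponential moments, the proposed estimator is root-$n$ consistent and asymptotically normal. For a scalar covariate with positive density, a matching lower bound locates the threshold for root-$n$ estimation. In particular, that rate is unattainable under Student and Cauchy errors.

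**Keywords:** Case-control study; Entire function; Identifiability; Laplace transform; Logistic regression; Measurement error.

## 1 Introduction

Measurement error is a recurring problem in studies that relate an exposure to a binary outcome. Let $X\in\mathbb R^p$ be the true covariates and $Y\in\{0,1\}$ the outcome, and suppose that
$$
\operatorname{logit}\operatorname{pr}(Y=1\mid X)=\alpha+\beta^\top X,\qquad W=X+U, \tag{1}
$$
where $U$ is independent of $(X,Y)$. The data are $n$ independent copies of $(W,Y)$, and the target is the vector $\beta$ of log odds ratios. The coordinates of $U$ may be dependent, asymmetric or degenerate, so error-free covariates are included. There are no replicates, instruments or validation data.

Standard corrections require information on the law of $U$; see Carroll et al. (2006). The conditional score of Stefanski & Carroll (1987) and the estimators of Tsiatis & Ma (2004) leave the law of $X$ free but specify that of the error.

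In linear regression this information can be dispensed with. Reiersøl (1950) showed that a non-normal covariate identifies the slope. Estimators have been based on higher moments (Erickson & Whited, 2002), on the log characteristic function (Ben-Moshe, 2021), and on the phase function of Delaigle & Hall (2016). The last approach is due to Nghiem, Byrd & Potgieter (2020), whose paper is the starting point here. Schennach & Hu (2013) proved identification of nonlinear regression functions, but they need an additive regression error independent of $X$, which a binary outcome does not have.

Much less is known about model (1). Küchenhoff (1995) proved identification when $X$ and $U$ are both normal, and Yang & Wu (2026) found an exact minimax risk in that parametric setting. The closest nonparametric work is Gassiat, Le Corff & Lehéricy (2022). Their identification theorem, applied to $(X,Y)$, covers covariates with tails lighter than normal when the case and control transforms have no common complex zero. It excludes normal covariates, the condition on zeros is restrictive when $p\ge2$, and the resulting rates for densities are logarithmic. Capitao-Miniconi & Gassiat (2023) used related methods to estimate the radius of a sphere at a nearly parametric rate. To our knowledge, no root-$n$ estimator is available for (1) with both distributions unspecified.

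This paper constructs such an estimator and determines, for a scalar covariate, when one can exist. Two ingredients are borrowed. The criterion for the preliminary estimator is the cross-relation of multichannel blind deconvolution (Xu et al., 1995), a version of which is used by Gassiat et al. (2022). Its analysis uses polynomial extrapolation as in Meister (2007). The root-$n$ estimating equations, which measure the displacement of complex zeros, appear to be new.

Section 2 treats identification, the estimators and their asymptotic properties. Section 3 discusses implementation and standard errors. Section 4 gives lower bounds, and Section 5 concludes. Full proofs are in the Supplementary Material.

## 2 Estimation from the Zeros of a Laplace Transform

### 2.1 Identification

Write $q_y=\operatorname{pr}(Y=y)$ and $F(z)=E\{\exp(z^\top X)\mid Y=0\}$ for $z\in\mathbb C^p$. We assume throughout that $X$ is sub-Gaussian. Thus, for some $K$, the pair $(F,\beta)$ lies in the set $\Theta_K$ of pairs $(G,b)$ such that $|b|\le K$ and $G$ is the Laplace transform of a probability law with
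$$
\log G(x)\le K(1+|x|^2),\qquad x\in\mathbb R^p .
$$
The set $\Theta_K$ is compact under locally uniform convergence of $G$ and convergence of $b$.

Under (1), the law of $X$ among cases is an exponential tilt of its law among controls (Prentice & Pyke, 1979). Let $M_y(z)=E\{\exp(z^\top W)\mid Y=y\}$ and $H(z)=E\exp(z^\top U)$, which exist at least for imaginary $z$. Then
$$
M_0(z)=F(z)H(z),\qquad M_1(z)=\frac{F(z+\beta)}{F(\beta)}H(z).
$$
The error therefore cancels from the ratio $M_1/M_0$, which equals
$$
R(z)=\frac{F(z+\beta)}{F(\beta)F(z)}. \tag{2}
$$
A zero $z_0$ of $F$ typically gives $R$ a pole at $z_0$ and a zero at $z_0-\beta$. Two conditions allow $\beta$ to be read from this pattern.

* The pair $(F,\beta)$ is *reduced* if the common zero set of $F$ and $F(\cdot+\beta)$ contains no complex hypersurface. For $p=1$, this means that there is no common zero.
* The transform $F$ is *aperiodic* if there is no real $a\ne0$ for which tilting the control law by $\exp(a^\top x)$ gives a translate of that law.

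A pair with both properties is called *regular*. Regularity is the typical case.

**Proposition 1.** *Fix a sub-Gaussian marginal law for $X$ that is not concentrated on a hyperplane.*

*(i) The pair $(F,\beta)$ is reduced for Lebesgue-almost every $(\alpha,\beta)$.*

*(ii) If the support of $X$ is bounded or lies in an orthant, then $F$ is aperiodic for all $(\alpha,\beta)$. If $p=1$, then, whatever the support, aperiodicity can fail for at most one value of $|\beta|$.*

*(iii) If $p=1$ and $X$ is normal, then $(F,\beta)$ is regular whenever $\beta\neq0$.*

To compare $(F,\beta)$ with a competitor $(G,b)$, define
$$
\Xi(z)=G(z)\frac{F(z+\beta)}{F(\beta)}-F(z)\frac{G(z+b)}{G(b)},\qquad
J(G)=\pi^{-p}\int_{\mathbb C^p}\log|G(z)|\,e^{-|z|^2}dz. \tag{3}
$$
By Jensen's formula, $J(G)$ is a weighted count of the zeros of $G$.

**Lemma 1.** *The functional $J$ is continuous on $\Theta_K$. If $(F,\beta)$ is reduced and $\Xi\equiv0$, then $G=\lambda F$ with $\lambda$ entire, and $J(G)\ge J(F)$. Equality holds if and only if $\lambda$ has no zeros. If $F$ is also aperiodic, equality implies $b=\beta$.*

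**Theorem 1.** *Suppose that the law of $(W,Y)$ is generated by a regular pair $(F,\beta)$, and also by a sub-Gaussian pair $(G,b)$, with arbitrary error laws. If $(G,b)$ is reduced, then $b=\beta$. If the error accompanying $(F,\beta)$ is normal, then $b=\beta$ whether or not $(G,b)$ is reduced.*

Restrictions of this kind cannot be avoided, as two examples show.

First, let $F(z)=G(z)G(z+\beta)/G(\beta)$ for any $G$. Moving the factor $G(z+\beta)/G(\beta)$ into the error shows that $(F,\beta)$ and $(G,2\beta)$ generate the same data. Reducedness excludes covariates that contain removable noise of this type.

Second, let $p=1$ and $b>\beta>0$, and let the control law be normal or gamma. In the normal case, multiply the variance by $\beta/b$. In the gamma case, multiply the Lévy measure by $(e^{\beta x}-1)/(e^{bx}-1)<1$. Moving the remainder into the error gives a model with slope $b$ and the same observed law. In both cases $F$ has no zeros.

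### 2.2 The Estimators

Let $n_y$ be the number of observations with $Y=y$, and put $\hat M_y(z)=n_y^{-1}\sum_{i:Y_i=y}\exp(z^\top W_i)$. The preliminary estimator uses only characteristic functions. Define
$$
D_n(G,b)=\int_{[-1,1]^p}\Big|\hat M_1(it)G(it)-\hat M_0(it)\frac{G(it+b)}{G(b)}\Big|^2dt .
$$
Let $(\hat G,\hat\beta)$ minimize $J(G)$ over the pairs in $\Theta_K$ with $D_n(G,b)\le(\log n)/n$, and set $\hat\beta=0$ if there is no such pair. This is the fit with the fewest zeros. It requires a bound $K$ but no information about $U$.

The second estimator measures the displacement of zeros. A *probe* is a disc $\Delta=\{z+\tau v:\tau\in\mathbb C,\ |\tau|\le r\}$, with $z,v\in\mathbb C^p$. For $A$ holomorphic and non-zero near the boundary circle $\partial\Delta$, let
$$
\sigma(A)=\frac1{2\pi i}\oint_{|\tau|=r}\tau\,d\log A(z+\tau v).
$$
For meromorphic $A$, this is the sum of the $\tau$-coordinates of the zeros in $\Delta$ minus that of the poles. Put
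$$
\Psi(A,b)=\sigma(A)+\sigma\{A(\cdot-b)\}. \tag{4}
$$
For a finite family of probes, $\Psi$ denotes the real vector of the real and imaginary parts of (4). Let $\Gamma=\partial\Psi(R,b)/\partial b^\top$ at $b=\beta$. The family is *admissible* if $\Gamma$ has rank $p$ and $F$ has no zero on $\partial\Delta$, $\Delta+\beta$ or $\Delta-\beta$, for each probe.

To estimate $\Psi$ directly, the transforms $M_y$ must exist near the probes. Let $O\subset\mathbb R^p$ be an open set on which $E\exp(2x^\top U)<\infty$. A zero $z$ of $F$ is *visible* if $\operatorname{Re}z$ and $\operatorname{Re}z-\beta$ both lie in $O$. We use the following condition.

**(V)** No non-zero real vector is tangent to $\{F=0\}$ at all of its visible smooth points.

For $p=1$, this says that some zero is visible. An admissible family is *observable* if, for each probe, the real parts of $\Delta$ and $\Delta-\beta$ lie in $O$, and $M_0M_1\ne0$ on $\partial\Delta$ and $\partial\Delta-\beta$.

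**Lemma 2.** *(i) If $F$ has no zero on $\partial\Delta$ or $\Delta\pm\beta$, then, for $b$ near $\beta$,*
$$
\Psi(R,b)=\sigma\{F(\cdot+\beta-b)\}-\sigma(F). \tag{5}
$$
*In particular, $\Psi(R,\beta)=0$.*

*(ii) Let $(F,\beta)$ be regular. Then an admissible family exists. Under (V) an observable family exists, and its centres, directions and radii may be taken rational. Condition (V) holds automatically if $O=\mathbb R^p$.*

Given an observable family, let $\hat R=\hat M_1/\hat M_0$ and $\hat\Gamma=\partial\Psi(\hat R,b)/\partial b^\top$ at $b=\hat\beta$. The proposed estimator is
$$
\tilde\beta=\hat\beta-(\hat\Gamma^\top\hat\Gamma)^{-1}\hat\Gamma^\top\Psi(\hat R,\hat\beta). \tag{6}
$$
Section 3.1 shows how to choose the family from the data.

### 2.3 Asymptotic Properties of the Estimators

The first result places no condition on the error and is locally uniform.

**Theorem 2.** *Consider models with $(F_n,\beta_n)\in\Theta_K$ converging to a regular pair $(F,\beta)$, with $\operatorname{pr}(Y=1)$ bounded away from 0 and 1, and with any tight sequence of error laws. There is a constant $C$ such that, with probability tending to one,*
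$$
|\hat\beta-\beta_n|\le n^{-1/2}\exp(C\log n/\log\log n).
$$

The proof extends the smallness of $\Xi$ from a neighbourhood of the origin to the probes, and then applies (5).

For the main result, attach to each probe the function
$$
\xi(w,y)=\frac{1-2y}{2\pi i\,q_y}\oint_{|\tau|=r}\left\{\frac{e^{\zeta^\top w}}{M_y(\zeta)}+\frac{e^{(\zeta-\beta)^\top w}}{M_y(\zeta-\beta)}\right\}d\tau,\qquad \zeta=z+\tau v, \tag{7}
$$
and stack real and imaginary parts as for $\Psi$.

**Theorem 3.** *Let $(F,\beta)\in\Theta_K$ be regular. Suppose that $U$ has all exponential moments or, more generally, that (V) holds. For any observable family,*
$$
n^{1/2}(\tilde\beta-\beta)\to N(0,\Sigma),\qquad
\Sigma=(\Gamma^\top\Gamma)^{-1}\Gamma^\top\operatorname{var}\{\xi(W,Y)\}\,\Gamma(\Gamma^\top\Gamma)^{-1},
$$
*in distribution, and $\Sigma$ is non-singular. The same holds for the data-driven family of Section 3.1.*

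By Proposition 1, this covers every non-degenerate sub-Gaussian scalar covariate and every non-degenerate bounded vector covariate, for almost all coefficients. It covers a scalar normal covariate for all $\beta\ne0$.

### 2.4 Connection to Moment and Phase Function Estimation

The ratio (2) plays the role that the phase function plays in Nghiem et al. (2020). Because it compares cases with controls, it removes the error without any symmetry assumption.

Unlike in the linear model, a finite set of moments cannot do the same work. Let $p=1$ and $\beta\neq0$, and let the control density $f_0$ be bounded below on an interval. The functions $x^j$ and $x^je^{bx}$ $(j=0,\dots,m)$ are linearly independent there. For $b$ near $\beta$, there is therefore a function $u$ on the interval, with $\|u\|_\infty=O(|b-\beta|)$, such that
$$
\int x^ju=0,\qquad\int x^je^{bx}u=\int x^j(e^{\beta x}-e^{bx})f_0\qquad(j=0,\dots,m).
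$$
The model with control density $f_0+u$ and slope $b$ has the same first $m$ moments as the original among both cases and controls.

## 3 Computational Considerations

### 3.1 Computing the Estimators

Suppose that $p=1$, that a probe isolates a simple zero $z_0$ of $F$, and that $H\ne0$ on $\Delta$ and $\Delta-\beta$. Then (6) reduces to
$$
\tilde\beta=\operatorname{Re}(\hat z_0-\hat z_1),
$$
where $\hat z_0$ and $\hat z_1$ are the zeros of $\hat M_0$ and $\hat M_1$ near $z_0$ and $z_0-\beta$. Only two root-finding problems are involved.

In general the probes can be selected as follows, given $O$. The *margin* $\mu$ of a family is the minimum of the following quantities over its probes, an undefined quantity counting as zero:

* the distance from $\Delta\pm\beta$ to $\{F=0\}$;
* the distance from the real parts of $\Delta$ and $\Delta-\beta$ to the complement of $O$;
* the minimum of $|M_0M_1|$ on $\partial\Delta$ and $\partial\Delta-\beta$;
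* the smallest of the $p$ singular values of $\Gamma$.

A family is observable exactly when $\mu>0$. Define $\hat\mu$ by substituting $\hat G$, $\hat\beta$, $\hat M_y$ and $\hat\Gamma$. List the rational families so that each appears infinitely often, and draw $\eta$ once from the uniform law on $(0,1)$. Select the first family, with index $j\le n$, for which $\hat\mu_j>\eta/j$. For almost every $\eta$, the selected family equals a fixed observable family with probability tending to one.

As a safeguard, return $\hat\beta$ if no family is selected or if
$$
|\tilde\beta-\hat\beta|>n^{-1/2}\exp\{\log n/(\log\log n)^{1/2}\}.
$$
By Theorem 2 this leaves Theorem 3 intact. It also preserves the rate $n^{-1/2+o(1)}$ if $O$ has been misspecified.

### 3.2 Standard Error Estimation

Replace $M_y$, $q_y$ and $\beta$ in (7) by their estimates, and take the sample covariance of the resulting $n$ vectors. Together with $\hat\Gamma$, this gives a consistent estimator of $\Sigma$, so Wald intervals are asymptotically valid.

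The variance can be large. For $N(0,s^2)$ error,
$$
E|e^{zU}|^2/|H(z)|^2=\exp(s^2|z|^2),
$$
so zeros far from the origin are costly to locate.

## 4 Limits of Root-n Estimation

In this section $p=1$ and $\beta\ne0$. Define
$$
\rho^*=\inf_{z:F(z)=0}\max(|\operatorname{Re}z|,|\operatorname{Re}z-\beta|)\ \ge\ |\beta|/2 .
$$
For a regular pair, Theorem 3 gives a root-$n$ estimator whenever $E\exp(2\rho|U|)<\infty$ for some $\rho>\rho^*$. The next result shows that this threshold is sharp, and that the extra factor in Theorem 2 is needed.

**Theorem 4.** *(i) Let $X$ have a positive density. Let $U$ have a positive density satisfying $f_U(u+x)\le C\exp(2\rho|x|)f_U(u)$ for all $u$ and $x$, where $\rho<\rho^*$. Then the semiparametric information for $\beta$ is zero. For all $L,\delta>0$, there are models converging to the given one, with slopes $\beta+Ln^{-1/2}$, whose samples of size $n$ are eventually within total variation distance $\delta$ of the given sample.*

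*(ii) Let the control law have a density bounded below on an interval, and let $f_U(u)=(1-\cos u)/(\pi u^2)$. There are $c>0$ and models converging to the given one, with the same error law and*
$$
\beta_n-\beta\ge n^{-1/2}\exp(c\log n/\log\log n),
$$
*for which the total variation distance between the samples tends to zero.*

By Proposition 1, the alternatives can be made regular by an arbitrarily small change in their coefficients. The bounds therefore do not come from a failure of identification.

Student and Cauchy errors satisfy the condition in (i) for every $\rho>0$, so they rule out locally uniform root-$n$ estimation. For Laplace error with density proportional to $\exp(-2\rho|u|)$, root-$n$ estimation is possible if $\rho>\rho^*$ and impossible if $\rho<\rho^*$.

## 5 Conclusion

Log odds ratios can be corrected for measurement error of unknown distribution without any additional data. The rate is parametric for light-tailed errors and nearly parametric for all errors. The procedure uses only the laws of $W$ given $Y$, so it applies to case-control samples. It also applies to Poisson, binomial and multinomial regression with canonical link, since restricting to two response values gives a model of the form (1).

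Several questions remain. The estimator (6) is not claimed to be efficient, and the intercept has not been treated. The lower bounds concern a scalar covariate and leave out the boundary case $\rho=\rho^*$. The preliminary estimator is defined by an infinite-dimensional optimization for which no fast algorithm is given, and no numerical study has been carried out.

# Supplementary Material

## A Technical Results

Constants $c$ and $C$ may change from line to line. Probabilities are outer probabilities where measurability is in question. For $(G,b)\in\Theta_K$ we use the bounds $|G(z)|\le\exp\{K(1+|z|^2)\}$ and $G(b)\ge1/G(-b)$.

### A.1 Proof of Lemma 1

We first record a consequence of aperiodicity:
$$
\text{if } a \text{ is real and } F(\cdot+a)/F \text{ is entire without zeros, then } a=0. \tag{8}
$$
To see this, write the quotient as $e^Q$, with $Q$ real on $\mathbb R^p$. Hadamard's theorem, applied on each complex line through the origin, shows that $Q$ is a polynomial of degree at most two. Let $Q_2$ be its quadratic part and let $\psi=\log F$ on $\mathbb R^p$. Then
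$$
\psi(kx+ka)-\psi(kx)=\sum_{j=0}^{k-1}Q(kx+ja)=k^3\int_0^1Q_2(x+ua)\,du+O(k^2).
$$
Since $|\psi(x)|\le C(1+|x|^2)$, the integral vanishes for every $x$, and so $Q_2=0$. Hence $F(z+a)/F(a)=e^{h^\top z}F(z)$ for some real $h$. The tilt by $a$ is thus a translation, which forces $a=0$.

Next suppose that $G_n\to G$ in $\Theta_K$. The subharmonic functions $\log|G_n|$ are locally uniformly bounded above and converge almost everywhere to $\log|G|$. They therefore converge in $L^1_{\rm loc}$ (Hörmander, 1983, Theorem 4.1.9). Their spherical means are non-negative because $G_n(0)=1$. So the mean of $\big|\log|G_n|\big|$ on the sphere of radius $r$ is at most $2K(1+r^2)$. It follows that $J(G_n)\to J(G)$.

Finally, suppose that $\Xi\equiv0$. Then
$$
\lambda(z):=\frac{G(z)}{F(z)}=\frac{F(\beta)}{G(b)}\,\frac{G(z+b)}{F(z+\beta)} .
$$
This function is holomorphic off the common zero set of $F$ and $F(\cdot+\beta)$. That set is empty or has codimension at least two, so $\lambda$ is entire by Riemann's extension theorem. Also $\lambda(0)=1$. Jensen's formula on complex lines gives $J(G)-J(F)=J(\lambda)\ge0$, with equality exactly when $\lambda$ has no zeros. In that case $F(z+b)/F(z+\beta)$ is a constant multiple of $\lambda(z)/\lambda(z+b)$, and (8) gives $b=\beta$. ∎

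### A.2 Proof of Theorem 1

On $i\mathbb R^p$ we have
$$
H\,\Xi=M_1G-M_0G(\cdot+b)/G(b)=0 .
$$
Since $H\neq0$ near the origin and $\Xi$ is entire, $\Xi\equiv0$. Lemma 1 gives $J(G)\ge J(F)$. If $(G,b)$ is reduced, the reverse inequality follows by exchanging the two pairs, and so $b=\beta$.

Now let the true error be normal, and let $H_1$ be the transform of the competing error. Then $H_1=H/\lambda$ near the origin in $i\mathbb R^p$, and $\lambda=G/F>0$ on $\mathbb R^p$. The transform of each coordinate of the competing error therefore continues analytically along the whole real axis. The transform of a probability law that is analytic at zero is singular at each finite endpoint of its interval of convergence (Lukacs, 1970, Theorem 7.1.1). Hence $H_1$ is entire and $H=\lambda H_1$. As $H$ has no zeros, neither has $\lambda$, and Lemma 1 applies. ∎

### A.3 Proof of Proposition 1

The marginal transform of $X$ is
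$$
\Phi=q_0F+q_1F(\cdot+\beta)/F(\beta).
$$

(i) A common hypersurface of $F$ and $F(\cdot+\beta)$ contains an irreducible component of $\{\Phi=0\}$. There are countably many such components. Choose a point $z$ on each, and consider
$$
q_0F(z)=E\{e^{z^\top X}/(1+e^{\alpha+\beta^\top X})\}.
$$
For fixed $\beta$ this is real-analytic in $\alpha$. When multiplied by $e^\alpha$, it tends to $\Phi(z-\beta)$ as $\alpha\to\infty$. For almost every $\beta$ the limit is non-zero, and then $F(z)=0$ for only countably many $\alpha$. Fubini's theorem completes the proof.

(ii) Suppose that tilting by $a\ne0$ equals translation by $h$. Tilting preserves the support, so the support is invariant under $h$. If it is bounded or lies in an orthant, then $h=0$. The tilt then changes nothing, so $a^\top X$ is constant, a contradiction.

For $p=1$, the same supposition gives $\psi(x+a)-\psi(x)=hx+c$, where $\psi=\log F$. Strict convexity gives $\gamma=h/(2a)>0$, and $\psi(x)=\gamma x^2+c_1x+O(1)$ because the remainder is periodic. Since $\log\Phi(x)=\max\{\psi(x),\psi(x+\beta)\}+O(1)$,
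$$
\log\Phi(x)+\log\Phi(-x)=2\gamma(x^2+|\beta x|)+O(1).
$$
Thus $\Phi$ determines $|\beta|$.

(iii) For normal $X$, the function $\Phi$ has no zeros, so the pair is reduced. The last display can hold only with $\beta=0$. ∎

### A.4 Proof of Lemma 2

(i) By (2),
$$
\Psi(R,b)=\sigma\{F(\cdot+\beta)\}-\sigma(F)+\sigma\{F(\cdot+\beta-b)\}-\sigma\{F(\cdot-b)\}.
$$
The first and last terms vanish, because the functions involved have no zeros on $\Delta$.

(ii) Let $Z=\{F=0\}$. Suppose that a real $a\ne0$ is tangent to $Z$ at every smooth point; this includes the case of empty $Z$. The line through such a point in direction $a$ stays in $Z$ locally, and hence entirely. Translation by $a$ therefore preserves each irreducible component of $Z$. So $F(\cdot+a)/F$ is entire without zeros, contradicting (8). This proves (V) for $O=\mathbb R^p$.

By reducedness, the smooth points $z$ of $Z$ with $F(z+\beta)F(z-\beta)\ne0$ are dense in $Z$. Under (V) we can therefore choose finitely many visible points $z_j$ of this kind whose normals $\nu_j$ have no common non-zero real annihilator. Near $z_j$, write $F$ as $\varphi_j^{k_j}$ times a non-vanishing function, with $\nabla\varphi_j(z_j)=\nu_j\neq0$.

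Take a probe centred at $z_j$, with $\nu_j^\top v_j\ne0$ and a small radius. For small $u$,
$$
\sigma\{F(\cdot+u)\}=k_j\tau_j(u),
$$
where $\tau_j(u)$ solves $\varphi_j(z_j+u+\tau v_j)=0$. By (5) and implicit differentiation, the derivative of this probe's equation in $b$ is $k_j\nu_j^\top/(\nu_j^\top v_j)$. Hence $\Gamma$ has rank $p$. Without the visibility requirement, the same construction gives an admissible family for every regular pair.

The function $H$ is holomorphic, and nowhere locally zero, on $O+i\mathbb R^p$. For a generic $v_j$ and a suitable small radius, it has no zero on $\partial\Delta$ or $\partial\Delta-\beta$. The family is then observable. Observability is an open condition, so the probes may be taken rational. ∎

### A.5 Proof of Theorem 2

We use the following identity. If $|A_1/A-1|\le1/2$ on $\partial\Delta$, integration by parts gives
$$
\sigma(A_1)-\sigma(A)=-\frac1{2\pi i}\oint\log(A_1/A)\,d\tau. \tag{9}
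$$

*Step 1: the fit near the origin.* By Markov's inequality, with probability tending to one,
$$
\sum_y\int_{[-1,1]^p}|\hat M_y(it)-M_y(it)|^2dt\le\frac{\log n}{2n}.
$$
We work on this event. The factors multiplying $\hat M_y$ in $D_n$ have modulus at most one. So $(F_n,\beta_n)$ is feasible, and $J(\hat G)\le J(F_n)$.

Let $\Xi_n$ be the function in (3) for the pairs $(F_n,\beta_n)$ and $(\hat G,\hat\beta)$. By tightness, $|H(it)|\ge1/2$ on a fixed cube $I\subset[-1,1]^p$ around the origin. Therefore
$$
\|\Xi_n(i\,\cdot)\|_{L^2(I)}\le\epsilon_n=4\{(\log n)/n\}^{1/2}.
$$

*Step 2: extrapolation.* Fix a ball $B\subset\mathbb C^p$, centred at the origin and containing $iI$. We have $|\Xi_n(z)|\le\exp\{C(1+|z|^2)\}$. Cauchy's estimates at radius $k^{1/2}$ show that the Taylor polynomial of $\Xi_n$ of degree below $k$ has error at most $C^kk^{-k/2}$ on $B$.

Expansion in Legendre polynomials on $I$ gives $\sup_B|P|\le C^k\|P(i\,\cdot)\|_{L^2(I)}$ for every polynomial $P$ of degree below $k$. Hence
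$$
\sup_B|\Xi_n|\le C^k(\epsilon_n+k^{-k/2}).
$$
Taking $k=\lceil2\log n/\log\log n\rceil$ yields
$$
\sup_B|\Xi_n|=o(r_n),\qquad r_n=n^{-1/2}\exp(C_B\log n/\log\log n), \tag{10}
$$
for a suitable constant $C_B$.

*Step 3: consistency.* Take any sequence of samples in these events, and any subsequence along which $(\hat G,\hat\beta)$ converges to some $(G,b)$. The limit satisfies $\Xi\equiv0$ and $J(G)\le J(F)$. By Lemma 1, $b=\beta$ and $G=\lambda F$ with $\lambda$ free of zeros.

*Step 4: the rate.* Fix an admissible family for $(F,\beta)$, and let $B$ contain neighbourhoods of all the discs $\Delta$ and $\Delta-\beta$. Let $R_n$ and $S_n$ be the ratios (2) formed from $(F_n,\beta_n)$ and $(\hat G,\hat\beta)$.

Along the subsequence, $F_n$ and $\hat G$ are eventually bounded away from zero near $\partial\Delta$ and $\Delta\pm\beta$. So $\Psi(S_n,\hat\beta)=0$ by Lemma 2(i). Moreover $|S_n/R_n-1|\le C\sup_B|\Xi_n|$ on $\partial\Delta$ and $\partial\Delta-\hat\beta$. By (9) and (10), $|\Psi(R_n,\hat\beta)|=o(r_n)$.

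On the other hand, $\Psi(R_n,\beta_n)=0$, and the derivative of $\Psi(R_n,\cdot)$ converges uniformly near $\beta$ to that of $\Psi(R,\cdot)$. Since $\Gamma$ has rank $p$,
$$
|\Psi(R_n,\hat\beta)|\ge c|\hat\beta-\beta_n|.
$$
Thus $|\hat\beta-\beta_n|=o(r_n)$ along every convergent subsequence. By compactness, $|\hat\beta-\beta_n|\le r_n$ throughout the event for all large $n$. ∎

### A.6 Proof of Theorem 3 and of the Claims in Section 3

On compact subsets of $O+i\mathbb R^p$, the conditional variance of $\exp(z^\top W)$ given $Y$ is bounded. The mean value inequality for holomorphic functions then gives
$$
\sup|\hat M_y-M_y|=O_p(n^{-1/2})
$$
on such sets, and the same bound for all derivatives. Near the circles of an observable family, therefore,
$$
\log(\hat R/R)=\hat M_1/M_1-\hat M_0/M_0+O_p(n^{-1}).
$$
The function $\xi$ is square integrable, and $E(\xi\mid Y)=0$ because $\oint d\tau=0$. Using (9), $\Psi(R,\beta)=0$ and $n_y/n\to q_y$, we obtain
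$$
\Psi(\hat R,\beta)=n^{-1}\sum_{i=1}^n\xi(W_i,Y_i)+o_p(n^{-1/2}).
$$

The second derivatives of $\Psi(\hat R,b)$ in $b$ are $O_p(1)$ near $\beta$, and $\hat\Gamma\to\Gamma$ in probability. Theorem 2 gives $|\hat\beta-\beta|^2=o_p(n^{-1/2})$. A Taylor expansion in (6) now yields
$$
\tilde\beta-\beta=-(\Gamma^\top\Gamma)^{-1}\Gamma^\top n^{-1}\sum_{i=1}^n\xi(W_i,Y_i)+o_p(n^{-1/2}),
$$
which proves asymptotic normality.

For non-singularity, let $R_b=F(\cdot+b)/\{F(b)F\}$. Lemma 2(i) gives $\Psi(R_b,b)=0$ for $b$ near $\beta$. Differentiating at $\beta$ and using (9) gives
$$
E(\xi s^\top)=-\Gamma,\qquad s=Y\{X-E(X\mid Y=1)\}.
$$
The influence function thus has identity covariance with $s$, so $\Sigma$ is non-singular.

For the selection rule, Step 3 of A.5 shows that every limit of $\hat G$ has the same zero set as $F$. By Hurwitz's theorem, the estimated distances to the zero set converge in probability. The other components of the margin converge whenever the preceding ones are positive. Hence $\hat\mu_j\to\mu_j$ in probability for each $j$.

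By Lemma 2, some $j$ has $\mu_j>\eta/j$. If $\eta$ avoids the countable set $\{j\mu_j\}$, the first such index is selected with probability tending to one.

Finally, the plug-in version of (7) differs from $\xi$ by at most $o_p(1)$ times a fixed square-integrable function of $W$. This proves consistency of the variance estimator. ∎

### A.7 Proof of Theorem 4(i)

By reflection we may take $\beta>0$. Let $f_y$ be the joint density of $X$ and the event $Y=y$, so that $f_1(x)=e^{\alpha+\beta x}f_0(x)$.

Consider submodels with slope $\beta+\tau$ in which the densities of $X$ and $U$ are multiplied by $1+\tau u_1$ and $1+\tau u_2$, for bounded centred functions $u_1$ and $u_2$. These are differentiable in quadratic mean. The score for the observed data is
$$
E\big[X\{Y-E(Y\mid X)\}+u_1(X)+u_2(U)\;\big|\;W,Y\big]
$$
(van der Vaart, 1998, §25.5).

We show that this score can be made arbitrarily small in $L^2$. The assertion about total variation then follows by taking $\tau=Ln^{-1/2}$. It suffices to prove that any square-integrable $\chi(W,Y)$ with
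$$
E(\chi\mid X)=E(\chi\mid U)=0
$$
satisfies $E(\chi\mid X,Y)=0$. Indeed, every centred function orthogonal to the nuisance scores is then orthogonal to the score for $\beta$.

Put $T_y(x)=\int\chi(x+u,y)f_U(u)\,du$. The assumption on $f_U$ implies that the density of $W$ given $Y=y$ is at least $cf_U$. Hence $\int\chi(w,y)^2f_U(w)\,dw<\infty$. By the Cauchy–Schwarz inequality,
$$
\int|\chi(x+u,y)|f_U(u)\,du\le Ce^{\rho|x|}.
$$
The condition $E(\chi\mid X)=0$ gives $T_0(x)=-e^{\alpha+\beta x}T_1(x)$ almost everywhere. Consequently,
$$
|T_1(x)|\le Ce^{(\rho-\beta)x}\quad(x\ge0),\qquad |T_1(x)|\le Ce^{-\rho x}\quad(x\le0). \tag{11}
$$

The condition $E(\chi\mid U)=0$ gives $\sum_y\int\chi(x+u,y)f_y(x)\,dx=0$ for almost every $u$. Averaging over shifts of $u$ with density $f_U$, we get $\sum_y\int T_y(x+u)f_y(x)\,dx=0$. Substituting for $T_0$ gives
$$
(1-e^{\beta u})\int T_1(x+u)f_1(x)\,dx=0. \tag{12}
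$$
So $T_1$ is mean-periodic in the sense of Schwartz (1947). Let $F_1$ be the Laplace transform of $f_1$, which is a multiple of $F(\cdot+\beta)$. We show that $T_1=0$ in two cases.

*Case $2\rho<\beta$.* By (11), $e^{\beta x/2}T_1(x)$ is integrable. Transforming the integral in (12) gives
$$
F_1(z)\int e^{-zx}T_1(x)\,dx=0\qquad(\operatorname{Re}z=-\beta/2).
$$
The zeros of $F_1$ are isolated, so $T_1=0$.

*Case $2\rho\ge\beta$.* Choose $\rho_1\in(\rho,\rho^*)$. The strip $-\rho_1\le\operatorname{Re}z\le\rho_1-\beta$ is at positive distance from the zeros of $F_1$, which is entire of order at most two. The minimum modulus bound for Hadamard products (Titchmarsh, 1939, §8.71) gives
$$
|F_1(z)|\ge\exp\{-C(1+|z|^3)\}
$$
on the strip. For $\epsilon>0$, the function $\exp(-\epsilon z^4)/F_1(z)$ is therefore rapidly decreasing there. It is the Laplace transform of a function $\kappa_\epsilon$ with $|\kappa_\epsilon(x)|\le Ce^{-sx}$ for all $s\in[-\rho_1,\rho_1-\beta]$.

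By (11), the integral in (12) may be convolved with $\kappa_\epsilon$ and the order of integration exchanged. This gives
$$
\int T_1(x+u)\gamma_\epsilon(x)\,dx=0,
$$
where $\gamma_\epsilon=\kappa_\epsilon*f_1$ has transform $\exp(-\epsilon z^4)$. Now $\gamma_\epsilon(x)=\epsilon^{-1/4}\gamma_1(\epsilon^{-1/4}x)$, where $\gamma_1$ integrates to one and decays faster than any exponential. Letting $\epsilon\to0$ gives $T_1=0$ almost everywhere.

In both cases $T_0=0$ as well, as required. ∎

### A.8 Proof of Theorem 4(ii)

The error has characteristic function $(1-|t|)_+$. Let $K_0$ be a closed rectangle, symmetric about both axes, whose interior contains the segment $[-i,i]$. Take it thin enough to be disjoint from $K_1=K_0+\beta$.

Let $\omega$ be a smooth probability density with $\|\omega^{(j)}\|_\infty\le C^{j+1}(j!)^2$, supported in a short interval on which the control density is bounded below. If the interval is short enough, the Laplace transform $\Omega$ of $\omega$ has no zero near $K_0\cup K_1$.

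For small $\tau>0$, define $g=0$ near $K_0$ and
$$
g(z)=\{F(z-\tau)-F(z)\}/\Omega(z)
$$
near $K_1$. This function is holomorphic and bounded by $C\tau$ on a fixed neighbourhood of $K_0\cup K_1$, a compact set with connected complement. The Bernstein–Walsh theorem (Walsh, 1935) gives polynomials $P$ of degree at most $k$ with
$$
|P-g|\le C\tau e^{-ck}\quad\text{on }K_0\cup K_1 .
$$
By symmetry their coefficients may be taken real. Cauchy's estimates at the origin bound the coefficients by $C^k\tau$.

The function $u=P(-d/dx)\,\omega$ has Laplace transform $P\Omega$, and $\|u\|_\infty\le\tau k^{3k}$ for large $k$. Set
$$
k=\lfloor\log n/(10\log\log n)\rfloor,\qquad\tau=n^{-1/2}e^{ck/2}.
$$
Then $\|u\|_\infty\to0$. Add $u$ to the control density and renormalize. Take the slope $\beta_n=\beta+\tau$, and choose the intercept so that $q_1$ is unchanged. These models converge to the given one.

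By construction, for $|t|\le1$,
$$
(F+P\Omega)(it)=F(it)+O(\tau e^{-ck}),\qquad
(F+P\Omega)(it+\beta_n)=F(it+\beta)+O(\tau e^{-ck}).
$$
Cauchy's estimates give the same bounds for the first derivatives in $t$. Let $d_y$ be the change in the density of $W$ given $Y=y$. Plancherel's theorem yields
$$
\int(1+w^2)\,d_y(w)^2\,dw\le C\tau^2e^{-2ck}.
$$
Both conditional densities of $W$ in the given model are at least $c/(1+w^2)$. The chi-squared divergence for one observation is therefore at most $C\tau^2e^{-2ck}=o(n^{-1})$. The total variation distance between the samples tends to zero, while $\beta_n-\beta=\tau$ has the stated size. ∎
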